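\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\gtp}{\textsc{Tree Partitioning}}
\newcommand{\btp}{\textsc{Balanced Tree Partitioning}}
\newcommand{\NP}{\ensuremath{\mathcal{NP}}}
\newcommand{\fpt}{\ensuremath{\mathcal{FPT}}}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}
\pagestyle{plain}

\title{The Complexity of Tree Partitioning, by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the \gtp{} problem, the $n$ vertices of a tree must be divided into groups of prescribed sizes, with at most $k$ edges running between groups; in \btp{} the sizes are equal. An, Feng, Kanj, and Xia proved that both problems are \NP-complete on trees of maximum degree~3, are $W[1]$-complete with parameter $k$, and can be solved in time $2^{\Oh(\sqrt n)}$.

We give simpler proofs of these results. For \NP-hardness we use a single path with other paths attached to it, and the analysis consists of two counts. For $W[1]$-hardness we reduce directly from \textsc{Clique}, with no non-averaging sets and no exchange arguments. The algorithm becomes one recurrence followed by a graph search.
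\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{\bf Problem Definition and Motivation.}
This paper is about the following problem.

\medskip
\noindent\gtp\\
{\bf Given:} A tree $T$ on $n$ vertices, and $k,b,s_1,\ldots,s_b\in\mathbb N$\\
{\bf Parameter:} $k$\\
{\bf Question:} Can one delete at most $k$ edges of $T$ and distribute the resulting components among $b$ groups, so that the $i$th group receives exactly $s_i$ vertices for every $i$?
\medskip

\noindent Requiring $s_i=n/b$ for all $i$ gives \btp.\footnote{The results also cover the variant in which group sizes may differ by one. That variant is a special case of \gtp, and $b$ divides $n$ in our hard instances.} It models the task of spreading a computation evenly over $b$ processors with little communication, when the communication pattern is a tree. Its complexity was determined by An, Feng, Kanj, and Xia~\cite{afkx}, through reductions whose gadgets require a delicate analysis. Our aim is to obtain the same results by arguments that are easy to check in full.

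\paragraph{\bf Our Results.}
We reprove the three results of~\cite{afkx}, each for both problems:
\begin{itemize}
\item[(A)] The problems are \NP-complete on trees of maximum degree at most~3 (Section~\ref{sec:np}).
\item[(B)] They are $W[1]$-complete when parameterized by $k$ (Section~\ref{sec:w}).
\item[(C)] They can be solved in time $2^{\Oh(\sqrt n)}$ (Section~\ref{sec:alg}).
\end{itemize}
The main simplifications are in the two hardness proofs. We use four outside facts: the hardness of \textsc{3-Partition}, the hardness of \textsc{Clique}, a machine characterization of $W[1]$, and the bound on the number of partitions of an integer.

\paragraph{\bf Related Work and Our Contributions.}
Feldmann and Foschini~\cite{ff} proved \NP-hardness for maximum degree~5, and An \emph{et al.}~\cite{afkx} lowered the degree to~3. The proofs in~\cite{afkx} are the simplest earlier proofs of (A)--(C) that we know of; our comparisons refer to the arXiv version. Like both papers, we reduce from \textsc{3-Partition} and use one gadget per number. In~\cite{afkx} the gadgets hang from a path and are built from recursively balanced binary trees. After a three-step normalization of the numbers, four structural lemmas determine the position of every cut.

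We keep the connecting path, but our gadgets are also paths, and we do not determine where they are cut. We make the connecting path exactly as large as a group, and a pigeonhole argument shows that it must be a group. What remains is a bin packing problem with splittable items, which we decode by counting the components of a graph. This last step is in the spirit of Chung \emph{et al.}~\cite{cgmv}, who represented packings of splittable items by graphs and reduced \textsc{3-Partition} to such a packing problem; see also~\cite{es}.

Result (B) answered a question of van Bevern \emph{et al.}~\cite{bfss}. Its proof in~\cite{afkx} starts from \textsc{Multi-Colored Clique}. It uses non-averaging sets, a geometric sequence of numbers identifying the colors and their pairs, and exchange arguments that repair stars whose leaves have been cut. From that proof we take the layout, with vertex-gadgets and edge-gadgets below a common root, and the padding that equalizes the group sizes. The other ingredients are replaced by a simple device: groups of weight 2 and 3 select the gadgets, and isolating these groups uses up all the cuts. The final test, $\binom q2$ edges on $q$ vertices, is standard. So is the simulation of weights by large stars; see~\cite{feldmann,ff}. Our proof of membership in $W[1]$ is that of~\cite{afkx} in condensed form, and is included for completeness.

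For (C), the idea of indexing a table by integer partitions is due to~\cite{afkx}. We first list the possible component sizes and only afterwards form the groups, as the approximation scheme of~\cite{ff} does with rounded sizes. This removes the inner dynamic program that~\cite{afkx} uses to combine two table entries.

\section{Preliminaries}\label{sec:prelim}

\paragraph{\bf Solutions and Pieces.}
Let $[\ell]=\{1,\ldots,\ell\}$, and let $|T|$ be the number of vertices of $T$. We may assume that the $s_i$ are positive and sum to $|T|$. A partition of $V(T)$ into \emph{groups} $G_1,\ldots,G_b$ \emph{cuts} an edge if the ends of that edge lie in different groups. The partition is a \emph{solution} if it cuts at most $k$ edges and $|G_i|=s_i$ for all $i\in[b]$. Since deleting an edge inside a group is unnecessary, the yes-instances are exactly those that have a solution.

The \emph{pieces} of a solution are the components left after its cut edges are deleted. There are at most $k+1$ pieces, and each group is a union of pieces. We write $(T,k,b)$ for an instance of \btp.

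\paragraph{\bf Parameterized Complexity.}
We use the standard notions of \fpt-reduction and $W[1]$. The \textsc{Clique} problem asks whether a simple graph has $q$ pairwise adjacent vertices; it is $W[1]$-hard with parameter $q$~\cite{df}.

A nondeterministic RAM can, in one step, guess a natural number bounded by the content of a register. By a theorem of Chen, Flum, and Grohe~\cite{cfg}, a parameterized problem is in $W[1]$ if such a machine decides it within the following bounds, for some computable $f$. On every run on an input $(x,k)$, the number of steps, the register addresses, and the stored numbers are at most $f(k)|x|^{\Oh(1)}$, and all guesses occur in the last $f(k)$ steps.

\section{\btp{} is \NP-complete for Maximum Degree 3}\label{sec:np}

In \textsc{3-Partition} we are given positive integers $s,a_1,\ldots,a_{3m}$ with $\sum_i a_i=ms$ and $s/4<a_i<s/2$. We must decide whether the $a_i$ can be divided into $m$ triples of sum $s$. This is \NP-hard even when the numbers are written in unary~\cite{gj}. After multiplying $s$ and all the $a_i$ by $3m$, we may assume that $s\ge 3m$.

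Take a path $H=(p_1,\ldots,p_s)$. For each $i\in[3m]$, take a path $Q_i$ on $2s-a_i$ vertices, and join its $s$th vertex $c_i$ to $p_i$ (Figure~\ref{fig:tree}). The resulting tree $T$ has maximum degree~3, and it has $s+6ms-ms=(5m+1)s$ vertices. The reduction outputs
\[
I=(T,\ k=7m,\ b=5m+1),
\]
so every group must have $s$ vertices.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.5pt}]
\draw[very thick] (0,0) -- (9.2,0) node[right] {$H$};
\foreach \x/\idx in {0/1,3.5/i,7/3m}{
  \node[v,label=above:{$p_{\idx}$}] at (\x,0) {};
  \node[v,label=right:{$c_{\idx}$}] at (\x,-0.6) {};
  \draw (\x,0) -- (\x,-0.6);
  \draw[very thick] (\x-0.9,-1.8) node[below] {$s-1$}
     -- (\x,-0.6) -- (\x+0.65,-1.45) node[below] {$s-a_{\idx}$};
}
\end{tikzpicture}
\caption{The tree $T$. Thick lines are paths. The labels at the bottom count the vertices of $Q_i$ on either side of $c_i$.}
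\label{fig:tree}
\end{figure}

\begin{lemma}\label{lem:forward}
If the $a_i$ can be divided into triples of sum $s$, then $I$ is a yes-instance.
\end{lemma}

\begin{proof}
Delete the $3m$ edges $p_ic_i$, and make $H$ a group. For each triple $a_i+a_j+a_\ell=s$, delete four more edges to split $Q_i$, $Q_j$, and $Q_\ell$ into subpaths according to
\[
|Q_i|=s+(s-a_i),\qquad |Q_j|=s+(s-a_j),\qquad |Q_\ell|=s+a_i+a_j .
\]
Pairing $s-a_i$ with $a_i$, and $s-a_j$ with $a_j$, turns these seven subpaths into five groups of size $s$. In total, $7m$ edges are deleted. \qed
\end{proof}

The converse takes two counts.

\begin{lemma}\label{lem:spine}
In every solution of $I$, the set $V(H)$ is a group.
\end{lemma}

\begin{proof}
Suppose that exactly $t$ groups consist of a single piece. Counting pieces gives $t+2(5m+1-t)\le 7m+1$, so $t\ge 3m+1$. Hence one of these groups contains none of $c_1,\ldots,c_{3m}$. It is a connected set of $s$ vertices in $T-\{c_1,\ldots,c_{3m}\}$. All components of this forest other than $H$ have fewer than $s$ vertices, so the group is $V(H)$. \qed
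\end{proof}

\begin{lemma}\label{lem:backward}
If $I$ has a solution, then the $a_i$ can be divided into triples of sum~$s$.
\end{lemma}

\begin{proof}
Form a bipartite multigraph $A$ whose nodes are the $3m$ paths $Q_i$ and the $5m$ groups other than $V(H)$. By Lemma~\ref{lem:spine}, each piece other than $H$ lies in one of these paths and in one of these groups; add an edge joining the two. Then $A$ has $8m$ nodes and at most $7m$ edges, so it has at least $m$ components.

Consider a component of $A$, consisting of $g$ groups and the paths $Q_i$ with $i\in J$. Its groups and its paths cover the same nonempty set of vertices of $T$, namely the union of its pieces. Thus $\sum_{i\in J}(2s-a_i)=gs$, and so $\sum_{i\in J}a_i$ is a positive multiple of $s$. There are at least $m$ such sums and their total is $ms$, so each equals $s$. Finally, $s/4<a_i<s/2$ forces $|J|=3$. \qed
\end{proof}

\begin{theorem}\label{thm:np}
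On trees of maximum degree at most 3, both \btp{} and \gtp{} are \NP-complete.
\end{theorem}

\begin{proof}
A solution can be checked in polynomial time. The instance $I$ can be built in polynomial time because the numbers are in unary. By Lemmas~\ref{lem:forward} and~\ref{lem:backward}, it is equivalent to the given instance of \textsc{3-Partition}. \qed
\end{proof}

\section{Both Problems are $W[1]$-complete}\label{sec:w}

We first prove hardness for \emph{weighted instances}. In these, each vertex $v$ has a positive integer weight $w(v)$, written in unary. The condition $|G_i|=s_i$ becomes $w(G_i)=s_i$, where the $s_i$ are positive and sum to the total weight. Edges remain unweighted.

Let $(M,q)$ be an instance of \textsc{Clique} with $2\le q\le |V(M)|$, and name the vertices of $M$ by the integers $4,\ldots,N$. Put $h=\binom q2$ and $B=2N+1$. We use two kinds of stars:
\begin{itemize}
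\item for each edge $uv$ of $M$, an \emph{edge-gadget}, with a center of weight 2 and two leaves of weights $u$ and $v$;
\item for each vertex $v$ of $M$, a \emph{vertex-gadget}, with a center of weight 3 and $q-1$ leaves, each of weight $B-v$.
\end{itemize}
Join all the centers to a root $r$ of weight $2h+3q+2hB$. The weighted instance $I'$ on this tree allows $k=3h+q^2$ cuts. It asks for $h$ groups of weight 2, $q$ groups of weight 3, $2h$ groups of weight $B$, and one last group holding the remaining weight. That weight is positive by the choice of $w(r)$.

\begin{lemma}\label{lem:clique}
The graph $M$ has a clique of size $q$ if and only if $I'$ has a solution.
\end{lemma}

\begin{proof}
Given a clique, take the gadgets of its $h$ edges and $q$ vertices, and make each of their centers a group. For each vertex $v$ of the clique, these gadgets contain $q-1$ leaves of weight $v$ and $q-1$ leaves of weight $B-v$. Pairing them gives $q(q-1)=2h$ groups of weight $B$. Put all other vertices in the last group. Only the $3h+q^2$ edges at the chosen centers are cut.

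Conversely, consider a solution. All weights are at least 2, so a group of weight 2 or 3 is a single vertex. This vertex is the center of an edge-gadget or of a vertex-gadget, respectively. The solution thus \emph{selects} $h$ edges and $q$ vertices of $M$. Isolating their centers cuts $3h+q^2=k$ edges, so no other edge is cut. Hence everything outside the selected gadgets lies in the group of $r$, whose weight exceeds $B$.

The $2h$ groups of weight $B$ are therefore formed from the $2h+q(q-1)=4h$ leaves of the selected gadgets. Every leaf weighs less than $B$, so each of these groups has exactly two leaves, and all $4h$ leaves are used. Let $v$ be an end of a selected edge. The corresponding leaf, of weight $v$, is paired with a leaf of weight $B-v>N$. Only the vertex-gadget of $v$ has such a leaf, so $v$ is selected. Thus $\binom q2$ distinct edges have all their ends among the $q$ selected vertices, which form a clique. \qed
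\end{proof}

Next, we make the groups equal and remove the weights.

\begin{lemma}\label{lem:weights}
A weighted instance with $k$ cuts and $b$ groups can be transformed in polynomial time into an equivalent instance $(T^*,k+b-1,b)$ of \btp.
\end{lemma}

\begin{proof}
Let $T$ be the weighted tree and $W$ its total weight. Put $s=2W+1$ and $k'=k+b-1$. Obtain $T'$ by attaching $b$ leaves $z_1,\ldots,z_b$ to one vertex of $T$, where $w(z_i)=s-s_i>s/2$. The total weight is now $bs$, and no two of the $z_i$ fit in a group of weight $s$. Up to renumbering, the partitions of $V(T')$ into $b$ groups of weight $s$ are therefore exactly those with groups $G_i\cup\{z_i\}$, where the $G_i$ partition $V(T)$ and $w(G_i)=s_i$. Each such partition cuts exactly $b-1$ of the new edges. So the given instance has a solution if and only if $T'$ can be divided into $b$ groups of weight $s$ with at most $k'$ cuts.

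Obtain the unweighted tree $T^*$ by attaching $(k'+1)w(v)-1$ \emph{extra} leaves to each vertex $v$ of $T'$. A partition of $T'$ as above extends to a solution of $(T^*,k',b)$: put each extra leaf in the group of its neighbor.

Conversely, take a solution of $(T^*,k',b)$. Its groups have size $(k'+1)s$. At most $k'$ extra leaves lie outside the group of their neighbor; move each of them into that group. The size of each group $G$ changes by at most $k'$ and becomes $(k'+1)\,w(G\cap V(T'))$. Two multiples of $k'+1$ that differ by at most $k'$ are equal, so $w(G\cap V(T'))=s$. Restricting the solution to $T'$ gives the required partition. \qed
\end{proof}

\begin{theorem}\label{thm:w}
With parameter $k$, both \btp{} and \gtp{} are $W[1]$-complete.
\end{theorem}

\begin{proof}
The weights in $I'$ are polynomial in $N$. Lemmas~\ref{lem:clique} and~\ref{lem:weights} thus give a polynomial-time reduction from \textsc{Clique} to \btp{} with $\Oh(q^2)$ cuts and $\Oh(q^2)$ groups. Hence both problems are $W[1]$-hard, even for the combined parameter $(k,b)$.

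For membership, it suffices to treat \gtp, and we follow~\cite{afkx}. Reject if $b>k+1$. Root $T$, number its vertices $1,\ldots,n$ in preorder, and store the size $t(u)$ of the subtree rooted at each vertex $u$. Then $v$ is a proper descendant of $u$ exactly when $u<v<u+t(u)$.

Now guess $j\le k$, vertices $1=u_0<u_1<\cdots<u_j\le n$, and labels $g_0,\ldots,g_j\in[b]$. Deleting the edges from $u_1,\ldots,u_j$ to their parents leaves components with top vertices $u_0,\ldots,u_j$. Their sizes $x_0,\ldots,x_j$ satisfy
\[
x_i=t(u_i)-\sum_{\ell:\ u_i<u_\ell<u_i+t(u_i)}x_\ell ,
\]
so they can be computed in the order $i=j,\ldots,0$. Accept if $\sum_{i:\,g_i=g}x_i=s_g$ for every $g\in[b]$. The preprocessing takes polynomial time, all numbers are polynomially bounded, and only $\Oh((k+1)^2)$ steps follow the first guess. The characterization in Section~\ref{sec:prelim} applies. \qed
\end{proof}

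\section{A Subexponential-time Algorithm for Both Problems}\label{sec:alg}

A \emph{partition} of the integer $n$ is a multiset of positive integers, called parts, with sum $n$. The number $p(n)$ of partitions is nondecreasing in $n$, and $p(n)=2^{\Oh(\sqrt n)}$~\cite{hr}. We write $\uplus$ for the union of multisets, in which multiplicities add.

Let $R$ be a rooted tree. The \emph{profile} of a set $F\subseteq E(R)$ is the pair $(x,\lambda)$, where $x$ is the size of the component of $R-F$ that contains the root, and $\lambda$ is the multiset of sizes of the other components. Let $\Gamma(R)$ be the set of all profiles. If $|R|=1$, then $\Gamma(R)=\{(1,\emptyset)\}$. Otherwise, choose an edge $e$ from the root to a child. The two components $R_1,R_2$ of $R-e$ are rooted at the root and at this child, respectively. Since $e$ is either kept or deleted,
\begin{equation}\label{eq:rec}
\Gamma(R)=\bigcup_{\substack{(x,\lambda)\in\Gamma(R_1)\\ (y,\mu)\in\Gamma(R_2)}}
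\bigl\{\,(x+y,\ \lambda\uplus\mu),\ \ (x,\ \lambda\uplus\mu\uplus\{y\})\,\bigr\}.
\end{equation}

\begin{theorem}\label{thm:alg}
Both \gtp{} and \btp{} can be solved in time $2^{\Oh(\sqrt n)}$.
\end{theorem}

\begin{proof}
Root $T$ and compute $\Gamma(T)$ by~\eqref{eq:rec}, removing duplicates by sorting. The recurrence is applied once per edge, and each set of profiles has at most $n\,p(n)$ elements. This takes time $p(n)^2n^{\Oh(1)}$.

Let $D$ consist of those partitions $\lambda\uplus\{x\}$, with $(x,\lambda)\in\Gamma(T)$, that have at most $k+1$ parts. These are exactly the multisets of component sizes obtainable by deleting at most $k$ edges. Form a directed graph on the partitions of $n$, in which an arc replaces two parts by their sum. The parts of a partition can be grouped into sums $s_1,\ldots,s_b$ exactly when the multiset $\{s_1,\ldots,s_b\}$ is reachable from it. A graph search from $D$ therefore decides the instance, in additional time $p(n)\,n^{\Oh(1)}$. \qed
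\end{proof}

\begin{thebibliography}{10}

\bibitem{afkx}
Z.~An, Q.~Feng, I.~Kanj, and G.~Xia.
The complexity of tree partitioning.
arXiv:1704.05896, 2017. Journal version in \emph{Algorithmica}, 82, 2020.

\bibitem{bfss}
R.~van Bevern, A.~E. Feldmann, M.~Sorge, and O.~Such\'y.
On the parameterized complexity of computing balanced partitions in graphs.
\emph{Theory of Computing Systems}, 57:1--35, 2015. arXiv:1312.7014.

\bibitem{cfg}
Y.~Chen, J.~Flum, and M.~Grohe.
Machine-based methods in parameterized complexity theory.
\emph{Theoretical Computer Science}, 339:167--199, 2005.

\bibitem{cgmv}
F.~Chung, R.~Graham, J.~Mao, and G.~Varghese.
Parallelism versus memory allocation in pipelined router forwarding engines.
\emph{Theory of Computing Systems}, 39:829--849, 2006.

\bibitem{df}
R.~G. Downey and M.~R. Fellows.
Fixed-parameter tractability and completeness II: On completeness for $W[1]$.
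\emph{Theoretical Computer Science}, 141:109--131, 1995.

\bibitem{es}
L.~Epstein and R.~van Stee.
Improved results for a memory allocation problem.
arXiv:cs/0612100, 2006.

\bibitem{feldmann}
A.~E. Feldmann.
Fast balanced partitioning is hard even on grids and trees.
\emph{Theoretical Computer Science}, 485:61--68, 2013. arXiv:1111.6745.

\bibitem{ff}
A.~E. Feldmann and L.~Foschini.
Balanced partitions of trees and applications.
\emph{Algorithmica}, 71:354--376, 2015.

\bibitem{gj}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
W.~H. Freeman, 1979.

\bibitem{hr}
G.~H. Hardy and S.~Ramanujan.
Asymptotic formulae in combinatory analysis.
\emph{Proceedings of the London Mathematical Society (2)}, 17:75--115, 1918.

\end{thebibliography}

\end{document}
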